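\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cy}{Cay}

\title[A flat torus theorem for groups with the FFTP]{Groups with the falsification by fellow-traveller property satisfy a flat torus theorem}
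\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the falsification by fellow-traveller property (FFTP), with no further geometric assumption, implies the semisimplicity and flat torus theorems of non-positive curvature. In a group with the FFTP, every element of infinite order has a power which translates a geodesic line of the Cayley graph. Free abelian subgroups have bounded rank, and on each of them the word length is at bounded distance from a rational polyhedral norm. It follows that torsion-free solvable subgroups are virtually abelian, and that the order and power problems are decidable. The proofs rest on two finiteness theorems for horofunctions, which hold in every graph of bounded degree with the FFTP.
\end{abstract}

\maketitle

\section{Introduction}

A graph has the \textit{falsification by fellow-traveller property (FFTP)} if each non-geodesic path can be shortened without moving it more than a fixed distance. Neumann and Shapiro \cite{NS} isolated this condition from Cannon's work \cite{Cannon}, and showed that a Cayley graph satisfying it has finitely many cone types, a regular language of geodesics and a rational growth series. For suitable generating sets it holds in hyperbolic and virtually abelian groups \cite{NS}, Coxeter groups \cite{Noskov}, Garside groups \cite{Holt}, Artin groups of large type \cite{HR} and many relatively hyperbolic groups \cite{AC}. Howarth \cite{Howarth} recently added all Dyer groups to this list. The property has also been studied in graphs other than Cayley graphs \cite{Antolin,CCG}.

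These examples are all non-positively curved in some sense, and one would like to know whether the FFTP is itself a form of non-positive curvature. It implies a quadratic isoperimetric inequality, type $F_3$ \cite{Elder02} and geodesic autostackability \cite{DeClerk}. It is not known to imply automaticity, and very little has been known about \textit{subgroups}. To our knowledge, it was open whether a group with the FFTP can contain a distorted cyclic subgroup, the Heisenberg group, or a free abelian group of infinite rank.

For CAT(0) groups, such questions are answered by the semisimplicity of isometries and the \textit{Flat Torus Theorem} \cite[Chapters II.6 and II.7]{BH}. Gersten and Short \cite{GS} obtained several of the algebraic consequences for biautomatic groups. Exact statements about axes or translation lengths in a graph metric are known for hyperbolic groups \cite{Gromov,Delzant}, Coxeter groups \cite{Krammer}, Garside groups \cite{LL}, CAT(0) cube complexes \cite{Haglund,Woodhouse}, systolic complexes \cite{Elsner} and Helly graphs \cite{Haettel}. These results use convexity, walls or preferred paths, none of which is supplied by the FFTP.

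We show that the FFTP alone suffices. The \textit{translation length} of a graph automorphism $g$ is $\tau(g):=\lim_n d(x,g^nx)/n$, and an \textit{axis} of $g$ is a bi-infinite geodesic on which $g$ acts by a non-trivial translation. In all the statements below, $\Gamma$ is a connected graph of bounded degree which has the FFTP with constant $k$, and
\[
N:=3^{\max_p|B(p,k)|}.
\]

\begin{maintheorem}[Theorem \ref{thm:axis}]\label{main:axis}
Let $g$ be an automorphism of $\Gamma$ with an infinite orbit. Then a positive power of $g$ has an axis, and $\tau(g)$ is a positive rational number. For every vertex $x$, the sequence $d(x,g^nx)-n\tau(g)$ is eventually periodic.
\end{maintheorem}

We call a norm on $\RR^n$ \textit{rational polyhedral} if it is the maximum of finitely many linear forms with rational coefficients.

\begin{maintheorem}[Theorem \ref{thm:flat}]\label{main:flat}
Let $\ZZ^n$ act on $\Gamma$ by automorphisms, freely on the vertices. Then $n\leq N$, and there is a rational polyhedral norm $\|\cdot\|$ on $\RR^n$ such that, for every vertex $x$,
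\[
\sup_{a\in\ZZ^n}\big|\,d(x,a\cdot x)-\|a\|\,\big|<\infty .
\]
\end{maintheorem}

For cocompact actions of $\ZZ^n$, an estimate of this kind is due to Burago \cite{Burago}. Here there is no cocompactness assumption, and geodesics between orbit points may go arbitrarily far from the orbit. Applied to Cayley graphs, the two theorems give the following.

\begin{maintheorem}[Corollaries \ref{cor:subgroups} and \ref{cor:decide}]\label{main:groups}
Let $G$ have the FFTP for some finite symmetric generating set. Then the finitely generated abelian subgroups of $G$ are undistorted and have bounded torsion-free rank, and the torsion-free solvable subgroups of $G$ are virtually abelian. Translation lengths in $G$ are computable, and the order and power problems are decidable.
\end{maintheorem}

For instance, no such group contains the Heisenberg group, $\mathrm{SL}_3(\ZZ)$, a Baumslag--Solitar group $BS(m,n)$ with $|m|\neq|n|$, $\ZZ\wr\ZZ$ or Thompson's group $F$.

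Two finiteness results drive the proofs. The \textit{pencil} of a horofunction $b$ is the set of geodesic rays along which $b$ eventually decreases at unit speed. The first result is a bound on dimension.

\begin{maintheorem}[Theorem \ref{thm:height}]\label{main:height}
Every pencil of $\Gamma$ is the pencil of a Busemann function, and every chain of pencils has at most $N$ elements.
\end{maintheorem}

The second is a discreteness statement.

\begin{maintheorem}[Theorem \ref{thm:locfin}]\label{main:locfin}
For every Busemann function $\beta$ on $\Gamma$ and every $D\geq0$, only finitely many horofunctions $b$ satisfy $|b-\beta|\leq D$.
\end{maintheorem}

We deduce that an infinite orbit of Busemann functions with a common pencil accumulates only on strictly larger pencils, which allows us to argue by downward induction on the pencil. The model is the horofunction boundary of $\ZZ^n$, which is organised by the faces of a polytope \cite{Develin,Rieffel}. Finite orbits of Busemann functions were studied for nilpotent groups by Walsh \cite{Walsh}, and horofunctions up to bounded difference in \cite{BF,BT}. We also borrow from Karlsson \cite{Karlsson} the device of taking a limit of distance functions along the record times of a subadditive sequence.

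Section \ref{sec:background} recalls the FFTP, horofunctions and cone types. Section \ref{sec:pencils} is about pencils and contains the proofs of Theorems \ref{main:height} and \ref{main:locfin}. In Section \ref{sec:flat} we turn to abelian groups of automorphisms and prove Theorems \ref{main:axis}, \ref{main:flat} and \ref{main:groups}.

\section{Background and preliminary notions}\label{sec:background}

\subsection{The falsification by fellow-traveller property}

Let $\Gamma$ be a connected graph with vertex set $V$, graph metric $d$ and closed balls $B(p,r)$. A \textit{path} is a sequence of vertices $\gamma(0),\gamma(1),\dots$ in which consecutive terms are adjacent. A finite path has a length $\ell(\gamma)$, and is regarded as constant after that time. A \textit{ray} is an infinite geodesic path $\rho$, and its \textit{tails} are the rays $\rho[s,\infty)$. Two rays $\rho,\sigma$ are \textit{parallel} if $\sup_t d(\rho(t),\sigma(t))<\infty$.

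\begin{definition}
The graph $\Gamma$ has the \textit{FFTP with constant $k$} if for each finite non-geodesic path $\gamma$ there is a shorter path $\delta$ with the same endpoints such that $d(\gamma(t),\delta(t))\leq k$ for all $t$. A group $G$ has the FFTP for a finite symmetric generating set $S$ if $\cy(G,S)$ has it.
\end{definition}

The asynchronous version of this definition is equivalent to it \cite{Elder02}. From now on, $\Gamma$ has bounded degree and has the FFTP with an integer constant $k\geq1$, and $N$ is as in the introduction.

\subsection{Horofunctions}

All functions on $V$ are integer-valued and all their limits are pointwise. A convergent sequence is therefore eventually constant on each finite set.

\begin{definition}
A \textit{horofunction} is a limit of functions $d(\cdot,y_n)-c_n$, where $c_n\in\ZZ$ and the vertices $y_n$ leave every finite set. A \textit{Busemann function} is a horofunction of the form $\beta_\rho+c$, where $\rho$ is a ray, $c\in\ZZ$ and
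\[
\beta_\rho:=\lim_{t\to\infty}\big(d(\cdot,\rho(t))-t\big).
\]
\end{definition}

Horofunctions are $1$-Lipschitz, and a limit of horofunctions is a horofunction. A sequence of $1$-Lipschitz functions which is bounded at one vertex has a convergent subsequence.

\begin{definition}
Let $b$ be a horofunction. The \textit{$b$-excess} of a path $\gamma$ from $p$ to $q$ is $\ell(\gamma)-b(p)+b(q)$. Each edge contributes $0$, $1$ or $2$ to it, and the excess of an infinite path is the sum of these contributions. A path of excess $0$ is \textit{$b$-descending}. Such a path is geodesic, and it is called a \textit{$b$-ray} if it is infinite. The \textit{pencil} $\PP(b)$ is the set of rays of finite $b$-excess, that is, the set of rays having a $b$-ray as a tail.
\end{definition}

Every vertex is the origin of a $b$-ray, and every ray $\rho$ is a $\beta_\rho$-ray. The next lemma does not use the FFTP.

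\begin{lemma}\label{lem:basic}
Let $b,b'$ be horofunctions, $\rho,\sigma$ rays and $p$ a vertex.
\begin{enumerate}
\item If $\rho$ is a $b$-ray, then $b-b(\rho(0))\leq\beta_\rho$.
\item If $b'-b$ is bounded above, then $\PP(b)\subseteq\PP(b')$. If it attains its maximum at $p$, then every $b$-ray from $p$ is a $b'$-ray.
\item If $\beta=\beta_\rho+c$, there is a $\beta$-ray $\eta$ from $p$ which shares a tail with $\rho$. It satisfies $\beta=\beta_\eta+\beta(p)$.
\item If $d(\rho(t),\sigma(t))\leq D$ for all large $t$, then $|\beta_\rho-\beta_\sigma|\leq D$, and $\rho$ and $\sigma$ belong to the same pencils.
\end{enumerate}
In particular, if $\rho\in\PP(b)$, then $b-\beta_\rho$ is bounded above and $\PP(\beta_\rho)\subseteq\PP(b)$.
\end{lemma}

\begin{proof}
For (i), let $t\to\infty$ in $b\leq b(\rho(t))+d(\cdot,\rho(t))$. For (ii), the $b'$-excess of a $b$-descending path equals the increase of $b'-b$ along it. For (iii), choose $t$ with $\beta_\rho(p)=d(p,\rho(t))-t$, and follow a geodesic from $p$ to $\rho(t)$ by $\rho[t,\infty)$. Part (iv) is immediate from the definitions.
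\end{proof}

The FFTP will be used only through the following two lemmas. The first is a version at infinity of the stability of intervals considered by Lang \cite{Lang}.

\begin{lemma}\label{lem:straighten}
Let $b$ be a horofunction and $\gamma$ an infinite path of $b$-excess at most $e$. There is a $b$-ray $\delta$ from $\gamma(0)$ with $d(\gamma(t),\delta(t))\leq ke$ for all $t$. In particular, if $\rho\in\PP(b)$, then every vertex is the origin of a $b$-ray parallel to $\rho$.
\end{lemma}

\begin{proof}
Given $n$, choose a vertex $y$ outside $B(\gamma(0),n)$ such that $b-d(\cdot,y)$ is constant on this ball. Follow $\gamma[0,n]$ by a geodesic to $y$. The resulting path has length at most $d(\gamma(0),y)+e$, so at most $e$ applications of the FFTP turn it into a geodesic $\delta_n$. The path $\delta_n[0,n]$ is $b$-descending, and $d(\gamma(t),\delta_n(t))\leq ke$ for $t\leq n$. Take for $\delta$ a subsequential limit of the $\delta_n$. For the last statement, let $\gamma$ be a path from the given vertex to $\rho(0)$ followed by $\rho$.
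\end{proof}

\subsection{Cone types}

The \textit{cone} of a horofunction $b$ at a vertex $p$ is
\[
T_b(p):=\{z\in V\mid b(z)=b(p)+d(p,z)\}.
\]
It consists of the origins of the $b$-descending paths which end at $p$. The second lemma is the argument of \cite[Proposition 4.1]{NS}, applied to horofunctions.

\begin{lemma}\label{lem:cones}
For each vertex $p$, there are at most $N$ distinct cones $T_b(p)$.
\end{lemma}

\begin{proof}
There are at most $N$ functions on $B(p,k)$ which are $1$-Lipschitz and vanish at $p$. It is therefore enough to show that $T_b(p)=T_{b'}(p)$ when $b$ and $b'$ agree on $B(p,k)$. Let $z\notin T_b(p)$, and choose $y$ such that $b-d(\cdot,y)$ is constant on $B(p,k)\cup\{z\}$. A geodesic from $y$ to $p$ followed by a geodesic from $p$ to $z$ is not geodesic, so some shorter path from $y$ to $z$ passes through a vertex $q\in B(p,k)$. Hence $b(q)+d(q,z)<b(p)+d(p,z)$. The same inequality holds for $b'$, and so $z\notin T_{b'}(p)$. We conclude by symmetry.
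\end{proof}

\section{Pencils of rays}\label{sec:pencils}

\subsection{Settled rays}

A ray of $\PP(b)$ becomes $b$-descending after some time. We first show that this time can be chosen independently of $b$.

\begin{definition}
A ray $\sigma$ is \textit{settled} if it is a $b$-ray for every horofunction $b$ with $\sigma\in\PP(b)$. For any ray $\rho$ and $s\geq0$, set
\[
\TT_s(\rho):=\{T_b(\rho(s))\mid \rho[s,\infty)\text{ is a $b$-ray}\}.
\]
The \textit{rank} of $\rho$ is $\rk(\rho):=\max_s|\TT_s(\rho)|\in\{1,\dots,N\}$.
\end{definition}

\begin{lemma}\label{lem:settled}
Let $\rho$ be a ray.
\begin{enumerate}
\item For all large $s$, we have $|\TT_s(\rho)|=\rk(\rho)$ and $\rho[s,\infty)$ is settled.
\item For each $s$ there is $t>s$ such that $T_b(\rho(s))\in\TT_s(\rho)$ for every horofunction $b$ for which $\rho[s,t]$ is $b$-descending.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\rho(s)\in T_b(\rho(s+1))$, then
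\[
T_b(\rho(s))=\{z\in T_b(\rho(s+1))\mid d(\rho(s+1),z)=d(\rho(s),z)+1\}.
\]
This formula maps the set of those cones in $\TT_{s+1}(\rho)$ which contain $\rho(s)$ onto $\TT_s(\rho)$. Thus $|\TT_s(\rho)|$ is non-decreasing, and equals $\rk(\rho)$ from some time $s_0$ on. For $s\geq s_0$, every cone of $\TT_{s+1}(\rho)$ must then contain $\rho(s)$. In other words, whenever $\rho[s+1,\infty)$ is a $b$-ray, so is $\rho[s,\infty)$. This proves (i).

(ii) Otherwise, by Lemma \ref{lem:cones}, a single cone $T\notin\TT_s(\rho)$ equals $T_{b_t}(\rho(s))$ for arbitrarily large $t$, with $\rho[s,t]$ being $b_t$-descending. Normalise the $b_t$ at $\rho(s)$ and let $b$ be a subsequential limit. Then $T_b(\rho(s))=T$ and $\rho[s,\infty)$ is a $b$-ray, a contradiction.
\end{proof}

\subsection{Chains of pencils}

In the next two lemmas we build $b$-rays by concatenating finite $b$-descending paths.

\begin{lemma}\label{lem:directed}
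If $\rho,\sigma\in\PP(b)$, there is a $b$-ray $\zeta$ with $\rho,\sigma\in\PP(\beta_\zeta)$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ and $\sigma$ are settled. We build $\zeta$ in rounds, starting at any vertex $p$. In round $n$, for $n$ odd, take a $b$-ray $\rho'$ parallel to $\rho$ from the current endpoint. Since $\rho$ is settled and belongs to $\PP(\beta_{\rho'})$, it is a $\beta_{\rho'}$-ray. We can therefore follow $\rho'$, for at least one step, up to a vertex $q$ with $d(\rho(n),q)=d(\rho(0),q)-n$. For $n$ even, do the same with $\sigma$.

For odd $n$, the vertex $q$ lies on $\zeta$, so
\[
\beta_\zeta(\rho(n))\leq d(\rho(n),q)-d(p,q)\leq d(\rho(0),p)-n .
\]
Hence $\rho$ has finite $\beta_\zeta$-excess, and so does $\sigma$ for the same reason.
\end{proof}

Define the \textit{rank} of a pencil $P$ by
\[
\rk(P):=\max_{b,p}\ \min\{\rk(\eta)\mid \eta\text{ is a $b$-ray from }p\},
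\]
where $b$ ranges over the horofunctions with $\PP(b)=P$ and $p$ ranges over $V$.

\begin{lemma}\label{lem:drop}
If $P=\PP(\beta_\rho)$ is strictly contained in a pencil $P'$, then $\rk(P')<\rk(P)$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_\rho$ and fix $\sigma\in P'\setminus P$. Let $b$ be a horofunction with pencil $P'$ and let $p\in V$. We build a $b$-ray $\zeta$ from $p$ of rank less than $\rk(P)$. Each round of the construction has two steps.

First, take a $b$-ray parallel to $\sigma$ from the current endpoint. It is not in $P$, so we can follow it until we have crossed an edge which is not $\beta$-descending. Call $q$ the vertex reached.

Second, take a $b$-ray $\rho'$ from $q$ parallel to $\rho$. Then $\PP(\beta_{\rho'})=P$, so there is a $\beta_{\rho'}$-ray $\eta$ from $q$ with $\rk(\eta)\leq\rk(P)$. By Lemma \ref{lem:basic}(i) and (ii), $\eta$ is a $b$-ray. As $\eta\in P$, we can choose $s$ such that $\eta[s,\infty)$ is a $\beta$-ray. Choose $t>s$ as in Lemma \ref{lem:settled}(ii) for $\eta$, and follow $\eta$ up to $\eta(t)$. This ends the round.

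Choose $s_0$ such that the conclusions of Lemma \ref{lem:settled}(i) hold for $\zeta$ from time $s_0$ on. Consider a round which begins after time $s_0$, and write $m=\eta(s)=\zeta(s')$. By the choice of $t$,
\[
\TT_{s'}(\zeta)\subseteq\TT_s(\eta).
\]
The cone $T_\beta(m)$ belongs to the right-hand side. It does not contain $\zeta(s_0)$, because of the first step of the round. On the other hand, every cone on the left-hand side contains $\zeta(s_0)$, because $\zeta[s_0,\infty)$ is settled. The inclusion is therefore strict, and $\rk(\zeta)<\rk(\eta)\leq\rk(P)$.
\end{proof}

\begin{theorem}[Theorem \ref{main:height}]\label{thm:height}
Every pencil has the form $\PP(\beta_\sigma)$ for a settled ray $\sigma$. Every chain of pencils has at most $N$ elements.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:drop}, a chain of pencils of Busemann functions has at most $N$ elements. Given a horofunction $b$, we may therefore choose $\sigma\in\PP(b)$ with $\PP(\beta_\sigma)$ maximal, and we may take $\sigma$ settled by passing to a tail. We have $\PP(\beta_\sigma)\subseteq\PP(b)$. If $\rho\in\PP(b)$, Lemma \ref{lem:directed} gives a $b$-ray $\zeta$ such that $\PP(\beta_\zeta)$ contains $\rho$ and $\sigma$, hence also $\PP(\beta_\sigma)$. By maximality, $\rho\in\PP(\beta_\sigma)$. Thus $\PP(b)=\PP(\beta_\sigma)$, and both statements follow.
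\end{proof}

\subsection{Local finiteness}

\begin{theorem}[Theorem \ref{main:locfin}]\label{thm:locfin}
For every Busemann function $\beta$ and every integer $D\geq0$, only finitely many horofunctions $b$ satisfy $|b-\beta|\leq D$.
\end{theorem}

\begin{proof}
We may assume that $\beta=\beta_\rho$. Set $B_t:=B(\rho(t),2kD)$. Let $|b-\beta|\leq D$ and $p\in V$. A $\beta$-ray from $p$ sharing a tail with $\rho$ has $b$-excess at most $2D$. By Lemma \ref{lem:straighten}, some $b$-ray from $p$ meets $B_t$ for all large $t$. Consequently,
\[
b(p)=\min_{q\in B_t}\big(d(p,q)+b(q)\big)\quad\text{for all large }t.
\]
Two such horofunctions which agree on $B_t$ for infinitely many $t$ are thus equal. The number of possible restrictions to $B_t$ is at most $M:=(2D+1)^{\max_t|B_t|}$. Among any $M+1$ of these horofunctions, two agree on $B_t$ for infinitely many $t$, so there are at most $M$ of them.
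\end{proof}

Call two functions \textit{equivalent} if they differ by a constant.

\begin{proposition}\label{prop:limit}
Let $(\beta_i)$ be a sequence of pairwise inequivalent Busemann functions with the same pencil $P$, converging to $b$. Then $P\subsetneq\PP(b)$.
\end{proposition}

\begin{proof}
Write $P=\PP(\beta)$, where $\beta=\beta_\sigma$ and $\sigma$ is settled. We may assume that $b$ and the $\beta_i$ vanish at $\sigma(0)$. Since $\sigma$ is a $\beta_i$-ray, we have $\beta_i\leq\beta$, with equality on $\sigma$. In the limit $\sigma$ is a $b$-ray, so $P\subseteq\PP(b)$.

We claim that every vertex $q$ is the origin of a $b$-descending path which is not $\beta$-descending. Concatenating such paths gives a $b$-ray outside $P$, as required.

Set $e:=\beta(q)-b(q)$, and consider only those $i$ with $\beta_i(q)=b(q)$. By Lemma \ref{lem:basic}(iii), there is a $\beta_i$-ray $\eta_i$ from $q$ with $\beta_i=\beta_{\eta_i}+b(q)$. If $\eta_i$ is a $\beta$-ray, then Lemma \ref{lem:basic}(i) gives $\beta-e\leq\beta_i\leq\beta$. By Theorem \ref{thm:locfin}, this happens for finitely many $i$, which we discard. The function $\beta-\beta_i$ is then non-decreasing and non-constant along $\eta_i$. Let $p_i$ be the first vertex of $\eta_i$ at which it exceeds $e$. Its value there is at most $e+2$.

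Let $\gamma_i$ be a $\beta$-ray from $p_i$ sharing a tail with $\sigma$. Its $\beta_i$-excess is $\beta(p_i)-\beta_i(p_i)\leq e+2$. By Lemma \ref{lem:straighten}, there is a $\beta_i$-ray $\delta_i$ from $p_i$ with $d(\gamma_i(t),\delta_i(t))\leq k(e+2)$ for all $t$. Let $\zeta_i$ follow $\eta_i$ up to $p_i$ and then follow $\delta_i$. This is a $\beta_i$-ray from $q$ which is not a $\beta$-ray. Put $\alpha_i:=\beta_{\zeta_i}+b(q)$. Then $\beta_i\leq\alpha_i$, with equality at $q$. Moreover,
\[
\alpha_i=\lim_t\big(d(\cdot,\delta_i(t))+\beta_i(\delta_i(t))\big),\qquad
\beta=\lim_t\big(d(\cdot,\gamma_i(t))+\beta_i(\gamma_i(t))\big),
\]
the latter because $\beta_i=\beta$ on $\sigma$. Hence $|\alpha_i-\beta|\leq2k(e+2)$.

By Theorem \ref{thm:locfin} again, there is an index $j$ with $\alpha_i=\alpha_j$ for infinitely many $i$. For these $i$, the $\alpha_j$-ray $\zeta_j$ is a $\beta_i$-ray, by Lemma \ref{lem:basic}(ii). So $\zeta_j$ is a $b$-ray, which proves the claim.
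\end{proof}

\section{The flat torus theorem}\label{sec:flat}

In this section, $A\neq0$ is a free abelian group of finite rank acting on $\Gamma$ by automorphisms. We write it additively and view it as a lattice in $A_\RR:=A\otimes\RR$, on which we fix a Euclidean structure. It acts on functions by $(a\cdot b)(z):=b((-a)\cdot z)$. The notation $O(1)$ stands for a quantity bounded independently of the varying elements of $A$ and vertices.

\subsection{Invariant pencils}

To treat $\Gamma$ and its boundary together, we now count the functions $d(\cdot,y)+c$ as \textit{degenerate} Busemann functions, with the empty set as their pencil. Proposition \ref{prop:limit} remains true for $P=\emptyset$, since the limit is then a horofunction.

\begin{definition}
A \textit{base} for a pencil $P$ is a pair $(\beta,x)$ of the following form. If $P=\emptyset$, then $x\in V$ and $\beta=d(\cdot,x)$. Otherwise, $\beta=\beta_\sigma$ and $x=\sigma(0)$, where $\sigma$ is a settled ray with $\PP(\beta_\sigma)=P$. If $P$ is $A$-invariant, the \textit{displacement function} of the base is
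\[
u\colon A\to\ZZ,\qquad u(a):=(a\cdot\beta)(x).
\]
\end{definition}

Bases exist by Theorem \ref{thm:height}. For $P=\emptyset$ we have $u(a)=d(x,a\cdot x)$, and in general $|u(a)|\leq d(x,a\cdot x)$. For a horofunction or degenerate Busemann function $b$, Lemma \ref{lem:basic}(i), or the triangle inequality if $P=\emptyset$, gives
\begin{equation}\label{eq:base}
P\subseteq\PP(b)\ \Longrightarrow\ b\leq\beta+b(x).
\end{equation}
If $P$ is invariant, we may apply this to $a'\cdot b$ and evaluate at $(-a)\cdot x$. We obtain
\begin{equation}\label{eq:increment}
P\subseteq\PP(b)\ \Longrightarrow\ ((a+a')\cdot b)(x)-(a'\cdot b)(x)\leq u(a).
\end{equation}
The case $b=\beta$ shows that $u$ is subadditive. As for any subadditive function on a lattice, $u$ is Lipschitz, the limit $\bar u(a):=\lim_n u(na)/n$ extends to a convex positively homogeneous function on $A_\RR$, and $\bar u(a)\leq u(a)\leq\bar u(a)+o(|a|)$.

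\begin{lemma}\label{lem:deeper}
Let $P$ be an invariant pencil with base $(\beta,x)$ and displacement function $u$. Suppose that the functions $a_j\cdot\beta-u(a_j)$ are pairwise inequivalent and converge to $b$, and set
\[
\varphi(a):=(a\cdot b)(x)=\lim_j\big(u(a_j+a)-u(a_j)\big).
\]
Then $\PP(b)$ is invariant and strictly contains $P$. If $(\beta',x')$ is a base for $\PP(b)$, with displacement function $u'$, then
\[
\varphi(a+a')-\varphi(a')-O(1)\leq u'(a)\leq u(a)+O(1).
\]
\end{lemma}

\begin{proof}
The strict inclusion is Proposition \ref{prop:limit}. By \eqref{eq:base}, $a\cdot\beta\leq\beta+u(a)$. We apply $a_j$, use that $A$ is abelian and pass to the limit, to get $a\cdot b\leq b+u(a)$. Thus $\PP(b)\subseteq a\cdot\PP(b)$ for all $a$, and $\PP(b)$ is invariant. The first inequality is \eqref{eq:increment} for the base $(\beta',x')$ and the function $b$. The second is \eqref{eq:increment} for the base $(\beta,x)$ and the function $\beta'$. In both, exchanging $x$ and $x'$ costs at most $2d(x,x')$.
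\end{proof}

\begin{definition}
A Busemann function $\beta$ is \textit{periodic} if the subgroup $A_0$ of those $a$ for which $a\cdot\beta$ is equivalent to $\beta$ has finite index in $A$. In that case $a\cdot\beta=\beta+\chi(a)$ for $a\in A_0$, where $\chi$ is a rational linear form on $A_\RR$, called the \textit{slope} of $\beta$.
\end{definition}

If $\beta$ is periodic with slope $\chi$, then $a\mapsto(a\cdot\beta)(p)-\chi(a)$ is bounded on $A$ for each vertex $p$. The next lemma shows that periodicity passes, at any given vertex, to all horofunctions with the same or a larger pencil.

\begin{lemma}\label{lem:periodic}
Let $\beta$ be a non-degenerate periodic Busemann function with slope $\chi$, and let $p\in V$. There is a subgroup $A_1\leq A$ of finite index such that
\[
(a\cdot b)(p)=b(p)+\chi(a)
\]
for all $a\in A_1$ and all horofunctions $b$ with $\PP(\beta)\subseteq\PP(b)$.
\end{lemma}

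\begin{proof}
Up to a constant, $\beta=\beta_\sigma$ with $\sigma$ settled. Let $L:=d(p,\sigma(0))$, and let $\BB$ be the set of horofunctions $\alpha$ with $|\alpha-\beta|\leq(2k+1)L$. It is finite by Theorem \ref{thm:locfin}. The group $A_0$ acts on $\BB$ by $\alpha\mapsto a\cdot\alpha-\chi(a)$. Let $A_1$ be the kernel of this action.

Suppose that $\PP(\beta)\subseteq\PP(b)$. A geodesic from $p$ to $\sigma(0)$ followed by $\sigma$ has $b$-excess at most $2L$. By Lemmas \ref{lem:straighten} and \ref{lem:basic}(iv), there is a $b$-ray $\eta$ from $p$ with $\beta_\eta\in\BB$. It follows that
\begin{equation}\label{eq:min}
b(p)=\min_{\alpha\in\BB}\big(\alpha(p)+\sup(b-\alpha)\big).
\end{equation}
Indeed, each term is at least $b(p)$, and the term $\alpha=\beta_\eta$ equals $b(p)$ by Lemma \ref{lem:basic}(i). For $a\in A_1$, formula \eqref{eq:min} also applies to $a\cdot b$, and
\[
\sup(a\cdot b-\alpha)=\sup(b-(-a)\cdot\alpha)=\sup(b-\alpha)+\chi(a)
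\]
for every $\alpha\in\BB$. The lemma follows.
\end{proof}

\subsection{Displacement in a fixed direction}

Fix a unit vector $v\in A_\RR$ which is \textit{generic}, meaning that it lies in no proper rational subspace. Let $\pi$ be the orthogonal projection onto $v^\perp$. Choose $R>0$ such that every point of $A_\RR$ is within distance $R$ of $A$, and consider the tube
\[
U:=\{a\in A\mid \langle a,v\rangle\geq0,\ |\pi(a)|\leq R\}.
\]
For Theorem \ref{main:axis}, only the case $A=\ZZ$, $v=1$, $U=\ZZ_{\geq0}$ is needed. Genericity has three consequences, the last of which is Kronecker's theorem.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A coset of a subgroup of infinite index meets $U$ in a finite set.
\item\label{G2} A rational linear form is determined by its value at $v$.
\item\label{G3} If $A_0\leq A$ has finite index, then $\{\pi(a)\mid a\in A_0,\ \langle a,v\rangle\geq t\}$ is dense in $v^\perp$ for every $t$.
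\end{enumerate}

\begin{proposition}\label{prop:tube}
Let $u$ be the displacement function of a base $(\beta,x)$ for an invariant pencil $P$. There is a rational linear form $\chi$ such that $u-\chi$ is bounded on $U$.
\end{proposition}

Such a form satisfies $\chi(v)=\bar u(v)$. The proof is by downward induction on $P$, and the inductive step uses the following lemma.

\begin{lemma}\label{lem:key}
In the situation of Lemma \ref{lem:deeper}, set $\theta:=\bar u(v)$. Assume that Proposition \ref{prop:tube} holds for $u'$, and that
\begin{equation}\label{eq:steep}
\varphi(-a)\leq-\theta\langle a,v\rangle+O(1)\qquad\text{for }a\in U.
\end{equation}
Then $\beta'$ is periodic, its slope $\chi$ satisfies $\chi(v)=\theta$, and $\varphi=\chi$ on a subgroup of finite index in $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:deeper}, $u'\leq u+O(1)$, and for $a\in U$,
\[
u'(a)\geq\varphi(0)-\varphi(-a)-O(1)\geq\theta\langle a,v\rangle-O(1).
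\]
Hence $\bar u'(v)=\theta$, and Proposition \ref{prop:tube} gives $u'(a)=\theta\langle a,v\rangle+O(1)$ on $U$. Now apply \eqref{eq:base} to the base $(\beta',x')$ and the function $(-a)\cdot b$, and translate by $a$. Together with \eqref{eq:steep}, this yields a constant $C$ such that
\[
b\leq a\cdot\beta'+\varphi(-a)+d(x,x')\leq a\cdot\beta'-u'(a)+C\qquad\text{for all }a\in U.
\]
Suppose that $\beta'$ is not periodic. By \ref{G1}, some sequence of pairwise inequivalent functions $a\cdot\beta'-u'(a)$, with $a\in U$, converges to a horofunction $b'$. Then $b\leq b'+C$, so $\PP(b')\subseteq\PP(b)$. This contradicts Proposition \ref{prop:limit}, which gives $\PP(b)\subsetneq\PP(b')$.

Thus $\beta'$ is periodic, and its slope satisfies $\chi(v)=\bar u'(v)=\theta$. The last assertion is Lemma \ref{lem:periodic} with $p=x$, since $b(x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
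By Theorem \ref{thm:height}, we may assume the result for all invariant pencils strictly containing $P$. If $\beta$ is periodic, we take its slope for $\chi$. Assume that it is not.

Let $\psi$ be any linear form with $\psi(v)=\theta:=\bar u(v)$, and set $w:=u-\psi$. Since $u\geq\bar u$, the function $w$ is bounded below on $U$. Choose distinct $a_j\in U$ and a constant $C$ such that
\begin{equation}\label{eq:record}
w(a)<w(a_j)+C\qquad\text{for all }a\in U\text{ with }\langle a,v\rangle<\langle a_j,v\rangle .
\end{equation}
If $w$ is bounded on $U$, any sequence of distinct elements will do. If it is unbounded, we can achieve $C=0$: let $a_j$ minimise $\langle\cdot,v\rangle$ among the elements of $U$ with $w\geq j$, and discard repetitions. By \ref{G1}, after passing to a subsequence we are in the situation of Lemma \ref{lem:deeper}.

We check \eqref{eq:steep}, ignoring the finitely many $a\in U$ with $\langle a,v\rangle\leq R$. For any other $a\in U$ and large $j$, the point $\langle a_j-a,v\rangle v$ is within $2R$ of $a_j-a$. It is also within $R$ of some $a'\in U$, and then $\langle a',v\rangle<\langle a_j,v\rangle$. As $w$ is Lipschitz, \eqref{eq:record} gives $w(a_j-a)\leq w(a_j)+O(1)$, and \eqref{eq:steep} follows in the limit. Lemma \ref{lem:key} therefore provides a rational linear form $\chi$ with $\chi(v)=\theta$.

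Suppose that $u-\chi$ is unbounded on $U$, and run the above argument again with $\psi=\chi$ and $C=0$. By \ref{G2}, Lemma \ref{lem:key} returns the same form $\chi$, so $\varphi=\chi$ on a subgroup $A_1$ of finite index. Pass to a subsequence such that $\pi(a_j)$ converges to some $\xi$. By \ref{G3}, there is $a\in A_1$ with $\langle a,v\rangle>0$ and $|\pi(a)-\xi|<R/2$. For large $j$ we then have $a_j-a\in U$, so \eqref{eq:record} gives
\[
u(a_j-a)-u(a_j)<-\chi(a).
\]
The left-hand side is a convergent sequence of integers, so it equals $\varphi(-a)$ for large $j$. This contradicts $\varphi(-a)=-\chi(a)$.
\end{proof}

\subsection{Axes}

We now take $P=\emptyset$. Fix a vertex $x$, let $u(a)=d(x,a\cdot x)$ and write $\|\cdot\|:=\bar u$. This is a seminorm on $A_\RR$ which does not depend on $x$ and agrees with $\tau$ on $A$. We keep the generic vector $v$ and the tube $U$, and let $\chi$ be the form given by Proposition \ref{prop:tube}. A \textit{limit along $U$} is a limit of functions $d(\cdot,a_j\cdot x)-u(a_j)$, where the $a_j\in U$ are distinct.

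\begin{lemma}\label{lem:limits}
Suppose that the orbit $A\cdot x$ is infinite. Then $\|v\|>0$, and there is a non-degenerate periodic Busemann function $\beta$ with slope $\chi$ such that $b-\beta$ is bounded above for every limit $b$ along $U$.
\end{lemma}

\begin{proof}
By \ref{G1}, the map $a\mapsto a\cdot x$ is finite-to-one on $U$. So $u$ is unbounded on $U$, and $\|v\|=\chi(v)>0$. It also follows that every limit $b$ along $U$ arises as in Lemma \ref{lem:deeper}. Condition \eqref{eq:steep} holds, because $u-\chi$ is bounded on any bounded neighbourhood of $U$. By Lemma \ref{lem:key} and \ref{G2}, there is a periodic Busemann function $\alpha_b$ with slope $\chi$ and pencil $\PP(b)$. In particular, $b\leq\alpha_b+O(1)$. For $a\in U$, we have
\[
\alpha_b\leq d(\cdot,a\cdot x)+\alpha_b(a\cdot x)=d(\cdot,a\cdot x)-u(a)+O(1),
\]
so $\alpha_b\leq b_0+O(1)$ for any limit $b_0$ along $U$. Fix such a $b_0$ and set $\beta:=\alpha_{b_0}$. Then $b\leq\alpha_b+O(1)\leq b_0+O(1)\leq\beta+O(1)$.
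\end{proof}

\begin{proposition}\label{prop:axes}
Suppose that $A\cdot x$ is infinite. There are elements $a_1,\dots,a_m\in A$, each of which has an axis, and real numbers $\lambda_i>0$ such that
\[
v=\sum_i\lambda_ia_i\qquad\text{and}\qquad\|v\|=\sum_i\lambda_i\|a_i\|.
\]
\end{proposition}

\begin{proof}
Let $\beta$ be as in Lemma \ref{lem:limits}, and let $A_0$ be a subgroup of finite index with $\beta(a\cdot y)=\beta(y)-\chi(a)$ for all $a\in A_0$ and $y\in V$. We claim that for all but finitely many $a\in A_0\cap U$, some vertex $y$ satisfies $d(y,a\cdot y)\leq\chi(a)$.

Otherwise, a sequence of distinct exceptions $a_j$ defines a limit $b$ along $U$. Choose an integer
\[
e\geq\max\big\{0,\ \sup(b-\beta)+\sup\nolimits_U(u-\chi)+\beta(x)\big\}.
\]
Since $\beta$ is a Busemann function, there is a vertex $z$ such that $\beta(y)=\beta(z)+d(y,z)$ for all $y\in B(x,ke)$. Take $j$ so large that $d(z,a_j\cdot x)=b(z)+u(a_j)$. A geodesic from $z$ to $a_j\cdot x$ followed by a $\beta$-ray has $\beta$-excess
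\[
b(z)+u(a_j)-\beta(z)+\beta(x)-\chi(a_j)\leq e .
\]
By Lemma \ref{lem:straighten}, some $\beta$-ray from $z$ passes through a vertex $a_j\cdot y$ with $y\in B(x,ke)$. Then
\[
d(y,a_j\cdot y)\leq d(y,z)+d(z,a_j\cdot y)=\beta(y)-\beta(a_j\cdot y)=\chi(a_j).
\]
This contradiction proves the claim.

Let $a$ and $y$ be as in the claim, with $\langle a,v\rangle$ large enough that $\chi(a)>0$. A geodesic from $y$ to $a\cdot y$ is $\beta$-descending, and so are its translates by the multiples of $a$. Together they form an axis of $a$, and $\|a\|=\chi(a)$. By \ref{G3}, the origin of $v^\perp$ lies in the convex hull of the projections of finitely many such elements $a_i$. Hence $v=\sum_i\lambda_ia_i$ with $\lambda_i>0$, after omitting unused elements, and $\|v\|=\chi(v)=\sum_i\lambda_i\|a_i\|$.
\end{proof}

\begin{theorem}[Theorem \ref{main:axis}]\label{thm:axis}
Let $g$ be an automorphism of $\Gamma$ with an infinite orbit. Then a positive power of $g$ has an axis, and $\tau(g)\in\QQ_{>0}$. For every vertex $x$, the sequence $d(x,g^nx)-n\tau(g)$ is eventually periodic.
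\end{theorem}

\begin{proof}
As $\Gamma$ is connected and locally finite, all orbits of $g$ are infinite. Let $A=\ZZ$ act through $g$ and take $v=1$. By Proposition \ref{prop:axes}, a positive power of $g$ has an axis, and $\tau(g)=\chi(1)$ is a positive rational number. Let $\beta$ be as in Lemma \ref{lem:limits}. Every limit $b$ along $U$ satisfies $\PP(\beta)\subseteq\PP(b)$ and $b(x)=0$. By Lemma \ref{lem:periodic}, there is $m\geq1$ with $b(g^{-m}x)=m\tau(g)$ for all these $b$. If $u(n+m)-u(n)\neq m\tau(g)$ held for infinitely many $n\geq0$, a limit along these $n$ would violate this equality.
\end{proof}

\begin{remark}
Passing to a power is necessary: in $\ZZ$ with generators $\pm2,\pm3$, the element $1$ has translation length $1/3$. Bounded degree cannot be weakened to local finiteness. Indeed, the combinatorial horoball over $\ZZ$ \cite{GM} is hyperbolic, so it has the FFTP, and $\ZZ$ acts freely on it with translation length $0$.

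Nor can the FFTP be weakened to finiteness of the set of cone types. The group $\langle a,t\mid t^2=1,\ atat=tata\rangle$ has finitely many cone types for $\{a^{\pm1},t\}$ \cite{Elder05}. The element $g=atat$ is central, and $g^n$ has length $2n+2>n\tau(g)$ for all $n\geq1$. So no power of $g$ has an axis.
\end{remark}

\subsection{Polyhedral norms and the bound on the rank}

We need an elementary criterion from convex geometry. Let $\XX$ be a non-empty bounded set of linear forms on a finite-dimensional real vector space, and let $h:=\sup_{\chi\in\XX}\chi$. Say that $\XX$ \textit{has a gap at} a vector $v$ if there is $\varepsilon>0$ such that each $\chi\in\XX$ satisfies either $\chi(v)=h(v)$ or $\chi(v)\leq h(v)-\varepsilon$.

\begin{lemma}\label{lem:gap}
If $\XX$ has a gap at every vector, then $h$ is the maximum of finitely many elements of $\XX$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the affine span of $\XX$, the case of a point being clear. Let $L$ be a complement of the subspace on which all elements of $\XX$ agree. By compactness of the unit sphere of $L$, it is enough to prove the assertion in a neighbourhood of each non-zero $v\in L$.

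The set $\XX_v:=\{\chi\in\XX\mid\chi(v)=h(v)\}$ is non-empty because of the gap, and its affine span is smaller than that of $\XX$. Let $h_v$ be its supremum. Since $\XX$ is bounded and has a gap at $v$, we have $h=h_v$ near $v$. Thus, for any $v'$ and small $s>0$,
\[
h(v+sv')-\chi(v+sv')=s\big(h_v(v')-\chi(v')\big)\qquad\text{for all }\chi\in\XX_v .
\]
So $\XX_v$ has a gap at every $v'$, and the induction hypothesis applies to $h_v$.
\end{proof}

\begin{theorem}[Theorem \ref{main:flat}]\label{thm:flat}
Suppose that $A\cong\ZZ^n$ acts freely on $V$. Then $\|\cdot\|$ is a rational polyhedral norm, $d(x,a\cdot x)-\|a\|$ is bounded on $A$ for each vertex $x$, and $n\leq N$.
\end{theorem}

\begin{proof}
\textit{Step 1: the norm.} A unit vector $v\in A_\RR$ is generic in the smallest rational subspace $W$ containing it. We apply Lemma \ref{lem:limits} and Proposition \ref{prop:axes} to $A\cap W$. This shows that $\|\cdot\|$ is a norm, and that every $v\neq0$ has a decomposition
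\begin{equation}\label{eq:decomp}
v=\sum_i\lambda_ia_i,\qquad\|v\|=\sum_i\lambda_i\|a_i\|,
\end{equation}
where $\lambda_i>0$ and each $a_i\in A$ has an axis.

Let $\XX$ be the set of slopes of the Busemann functions which are periodic under $A$. These forms are rational, and they are bounded above by $\|\cdot\|$ because Busemann functions are $1$-Lipschitz. By Lemma \ref{lem:limits}, their supremum equals $\|\cdot\|$ at generic vectors, hence everywhere by continuity. In view of Lemma \ref{lem:gap} and \eqref{eq:decomp}, the norm is rational polyhedral provided that $\XX$ has a gap at each $a\in A$ with an axis.

Let $\omega$ be such an axis, so that $a\cdot\omega(t)=\omega(t+r)$ with $r=\|a\|$. A cone at $\omega(0)$ which contains $\omega(-t)$ contains $\omega[-t,0]$. By Lemma \ref{lem:cones}, there is thus $m\geq1$ such that every cone at $\omega(0)$ containing $\omega(-mr)$ contains $\omega(-t)$ for all $t\geq0$. Let $\beta$ be periodic with slope $\chi$. The integers
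\[
\beta\big(\omega(-(j+1)mr)\big)-\beta\big(\omega(-jmr)\big),\qquad j\geq0,
\]
are at most $mr$, and their asymptotic mean is $m\chi(a)$. If the $j$-th one equals $mr$, then so do all later ones, by the choice of $m$ applied to the cone of $(jma)\cdot\beta$. Hence either $\chi(a)=r$ or $\chi(a)\leq r-1/m$. This is the required gap.

\textit{Step 2: the error term.} We have $\|a\|\leq d(x,a\cdot x)$. By Step 1, $A_\RR$ is covered by finitely many convex cones on which the norm is linear, each spanned by finitely many non-zero elements of $A$. An element $a\in A$ of the cone spanned by $c_1,\dots,c_m$ is at bounded distance from a sum $\sum_in_ic_i$ with $n_i\in\ZZ_{\geq0}$. By subadditivity and Theorem \ref{thm:axis},
\[
d(x,a\cdot x)\leq\sum_id(x,(n_ic_i)\cdot x)+O(1)\leq\sum_in_i\|c_i\|+O(1)=\|a\|+O(1).
\]

\textit{Step 3: the rank.} The dual unit ball $Q_0$ is a rational polytope of dimension $n$. Choose non-empty faces $Q_0\supsetneq Q_1\supsetneq\dots\supsetneq Q_n$, and elements $c_i\in A$ such that $Q_i=\{\chi\in Q_0\mid\chi(c_i)=\|c_i\|\}$. We construct invariant pencils
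\[
\emptyset=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_n
\]
with bases whose displacement functions satisfy $u_i\geq\chi-O(1)$ for each $\chi\in Q_i$. Theorem \ref{thm:height} then gives $n\leq N$.

The condition holds for $i=0$. Suppose that it holds for $P_{i-1}$, with base $(\beta,y)$. Since the forms in $Q_{i-1}$ do not all agree at $c_i$, the sum $u_{i-1}(jc_i)+u_{i-1}(-jc_i)$ tends to infinity with $j$. This sum vanishes when $(jc_i)\cdot\beta$ is equivalent to $\beta$, so the functions $(jc_i)\cdot\beta$, $j\geq0$, are pairwise inequivalent. Apply Lemma \ref{lem:deeper} to a subsequence of $(jc_i)$, and let $P_i$ be the pencil of the limit. By Step 2, $u_{i-1}(jc_i)\leq j\|c_i\|+O(1)$. Hence, for $\chi\in Q_i$,
\[
u_{i-1}(jc_i+a)-u_{i-1}(jc_i)\geq\chi(jc_i+a)-j\|c_i\|-O(1)=\chi(a)-O(1).
\]
In the limit $\varphi\geq\chi-O(1)$, and Lemma \ref{lem:deeper} gives $u_i\geq\chi-O(1)$.
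\end{proof}

\subsection{Consequences for groups}

\begin{corollary}\label{cor:subgroups}
Let $G$ act on $\Gamma$ with finite vertex stabilisers. For example, $G$ may be a group with the FFTP acting on its Cayley graph.
\begin{enumerate}
\item Torsion-free abelian subgroups of $G$ have rank at most $N$. The orbit map is a quasi-isometric embedding on every finitely generated abelian subgroup.
\item The commensurator of a subgroup $A\cong\ZZ^n$ has finite image in $\mathrm{GL}(A\otimes\QQ)$.
\item Every torsion-free solvable subgroup and every polycyclic subgroup of $G$ is virtually abelian.
\end{enumerate}
\end{corollary}

\begin{proof}
Torsion-free subgroups act freely on $V$, so (i) follows from Theorem \ref{thm:flat}. Translation length is invariant under conjugation, so the commensurator of $A$ preserves the norm $\|\cdot\|$. A polyhedral norm has finitely many linear isometries, which gives (ii).

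Polycyclic groups are virtually torsion-free, so for (iii) it suffices to consider a torsion-free solvable subgroup $H$. By (i), after passing to a subgroup of finite index we may assume that the rank of its centre $Z$ is maximal among the centres of subgroups of finite index. Suppose that $H\neq Z$, and choose a normal subgroup $K\supsetneq Z$ of $H$ with $K/Z$ abelian. For $g,h\in K$, the commutator $[g,h]$ is central, so $[g,h]^{m^2}=[g^m,h^m]$ and $\tau([g,h])=0$. By Theorem \ref{thm:axis}, $[g,h]=1$. Thus $K$ is abelian, of finite rank by (i).

Now apply (ii) to a free abelian subgroup of $K$ of full rank. It shows that the centraliser of $K$ in $H$ has finite index. The centre of this centraliser contains $K$, so $K$ and $Z$ have the same rank. Then $H$ acts trivially on $K\otimes\QQ=Z\otimes\QQ$, and so $K\subseteq Z$, a contradiction.
\end{proof}

Part (i) excludes the subgroups listed after Theorem \ref{main:groups}: each of them contains either a distorted cyclic subgroup or free abelian subgroups of unbounded rank. Part (ii) excludes the non-biautomatic CAT(0) groups of Leary and Minasyan \cite{LM}, in which a subgroup $\ZZ^n$ is commensurated with infinite image in $\mathrm{GL}_n(\QQ)$.

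\begin{corollary}\label{cor:decide}
Let $G$ have the FFTP for a finite symmetric generating set $S$. There are algorithms which, given $g,h\in G$ as words over $S$, compute the order of $g$, compute $\tau(g)$, and decide whether $h\in\langle g\rangle$.
\end{corollary}

\begin{proof}
The word problem of $G$ is solvable, and its geodesic words form a regular language \cite{NS}. We can therefore decide whether all positive powers of a given word are geodesic. Search for $m\geq1$, $c\in G$ and a possibly empty word $w$ which represents $c^{-1}g^mc$ and has all its positive powers geodesic. The search terminates: this is clear if $g$ has finite order, and follows from Theorem \ref{thm:axis} otherwise. Then $\tau(g)=\ell(w)/m$. If $w$ is empty, the order of $g$ divides $m$, and we can list $\langle g\rangle$. If not, $g$ has infinite order, and $h=g^n$ forces $|n|\leq d(1,h)/\tau(g)$, which leaves finitely many cases to check.
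\end{proof}

Our arguments give no bound on the power in Theorem \ref{main:axis}. In particular, we do not know whether the translation lengths in a group with the FFTP have bounded denominators, as they do in hyperbolic and Garside groups. We also do not know whether Corollary \ref{cor:subgroups} holds for all groups with finitely many cone types. The question whether the FFTP implies automaticity is not settled here.

\end{document}
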